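\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{eucal}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{maintheorem}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\BB}{\mathcal{B}}
\newcommand{\BBB}{\widehat{\mathcal{B}}}
\newcommand{\I}[1]{\mathsf{#1}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cc}{\mathrm{cc}}
\newcommand{\into}{\hookrightarrow}
\newcommand{\iFun}{\underline{\mathsf{Fun}}}
\newcommand{\PSh}{\mathsf{PSh}}
\newcommand{\LPSh}{\widehat{\mathsf{PSh}}}
\newcommand{\Univ}{\mathsf{\Omega}}
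\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\RFib}{RFib}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}

\title{A short proof of the universal property of internal presheaf categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Martini and Wolf showed that the presheaves on a small category internal to an $\infty$-topos form its free cocompletion. We derive this theorem directly from straightening and Yoneda's lemma. Left Kan extension along the Yoneda embedding is constructed in the course of the argument, and the target need not be locally small. Two short inductions extend the proof to arbitrary classes of diagram shapes.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Motivation}
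A colimit-preserving functor out of a presheaf category is usually specified by its values on representables. For higher categories internal to an $\infty$-topos $\BB$, the theorem that justifies this practice is due to Martini and Wolf~\cite[Theorem~7.1.1]{MW}, and it underlies their theory of presentable $\BB$-categories~\cite{MW2}. Their proof comes at the end of a general theory of internal Kan extensions. Our purpose is to show that the theorem can be proved immediately after Yoneda's lemma, starting from the definition of a colimit.

\subsection*{Main results}
Let $\I{C}$ be a small $\BB$-category, with Yoneda embedding $h\colon\I{C}\into\PSh(\I{C})$. We give a new proof of the following result of Martini and Wolf.

\begin{maintheorem}
The $\BB$-category $\PSh(\I{C})$ is cocomplete. For every cocomplete large $\BB$-category $\I{E}$, the restriction functor $h^\ast\colon\iFun(\PSh(\I{C}),\I{E})\to\iFun(\I{C},\I{E})$ has a left adjoint $h_!$, which induces an equivalence
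\[
h_!\colon\iFun(\I{C},\I{E})\simeq\iFun^{\cc}(\PSh(\I{C}),\I{E})
\]
onto the full subcategory of cocontinuous functors.
\end{maintheorem}

The proof uses a single operation: restricting sections of a right fibration along a functor. A cocone with vertex $x$ is a functor $\I{I}\to\I{E}_{/x}$, and it is a colimit precisely if restriction along it is invertible for all representable right fibrations. We then restrict along three functors.
\begin{enumerate}
\item Restriction along a final functor gives the colimits in $\PSh(\I{C})$.
\item Restriction along a colimit cocone in $\I{E}$ gives the functor $h_!$.
\item Restriction along the inclusion $\I{C}_{/F}\to\PSh(\I{C})_{/F}$ gives the counit $h_!h^\ast\to\id$.
\end{enumerate}
In \S~\ref{sec:U} we adapt the argument to the free cocompletion under an internal class of diagram shapes~\cite[Theorem~7.1.13]{MW}. The proof of the main theorem does not depend on that section.

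\subsection*{Extension and restriction}
The proof in~\cite{MW} first constructs left adjoints to restriction between presheaf categories, using a Beck--Chevalley criterion and Quillen's Theorem~A~\cite[Proposition~3.3.1]{MW}. It obtains the co-Yoneda lemma from the colimit of the Yoneda embedding and a description of presheaves on a slice~\cite[\S~6.1]{MW}, and it introduces $\I{U}$-small presheaves~\cite[\S~6.2]{MW}. It then proves an existence theorem for Kan extensions by smooth and proper base change, and identifies the resulting counit with a comparison map between colimits~\cite[Theorem~6.3.5 and Remark~6.3.6]{MW}.

None of these arguments is needed here. Our counit is a restriction map by definition, and being a colimit is a property of that same map, so there is nothing left to identify. The co-Yoneda lemma is the case in which the right fibration is representable, and it takes two sentences. We use no theory of internal limits, no mates and no criterion for the existence of adjoints. From~\cite{MW} we take only definitions. The results about $\BB$-categories that we quote all come from Martini's earlier paper~\cite{Mar}, which is also the starting point of~\cite{MW}, and none of them concerns internal colimits. We do not reprove the existence of Kan extensions along arbitrary functors.

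\subsection*{Other related work}
The formula $\map(h_!f(F),e)\simeq\map(F,\map(f(-),e))$ by which we define the extension goes back to Kan~\cite{Kan}. It is the basis of Kelly's proof for enriched categories, which also contains the inductive treatment of classes of colimits~\cite[Theorems~4.51 and~5.35]{Kel}. Proposition~\ref{prop:theta} follows a pattern familiar from Yoneda structures and lax idempotent monads~\cite{SW,Koc}; see~\cite{Web,AM} for free cocompletions in formal category theory. Lemma~\ref{lem:criterion} is the internal form of a standard description of colimits. Corollary~\ref{cor:weighted} is the usual reduction of weighted colimits to conical ones, an internal version of which appears in Ruit's work on $\infty$-equipments~\cite{Rui}.

For $\infty$-categories, Lurie proves the theorem through the theory of Kan extensions~\cite[Theorem~5.1.5.6]{HTT}, and Shah treats the case where $\BB$ is a presheaf $\infty$-topos~\cite{Sha}. The arguments closest to ours are that of Cisinski~\cite[Theorem~6.3.13]{Cis} and its counterpart in simplicial type theory by Gratzer, Weinberger and Buchholtz~\cite{GWB}. The latter show that the nerve $\I{E}\to\PSh(\I{C})$ of a functor is a right adjoint, after first treating pointwise adjoints, left adjoints to restriction and colimits of presheaves. That route requires the nerve to have small values, and it leaves the Kan extension property to a separate argument. We also use nerves. Our contribution is the reduction of the proof to Lemmas~\ref{lem:restriction} and~\ref{lem:criterion}, which replace this preparation, apply to every large $\I{E}$ over every $\infty$-topos, and yield the adjunction $h_!\dashv h^\ast$ together with the equivalence.

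\section{Background on $\BB$-categories}
This section fixes notation and states the results from~\cite{Mar} that we use.

\subsection{Conventions and notation}
\label{sec:conventions}
We fix an $\infty$-topos $\BB$ and universes of small, large and very large sets. The enlargement of $\BB$ to the second universe is denoted by $\BBB$. The inclusion $\BB\into\BBB$ preserves small limits and colimits~\cite[Proposition~2.4.4]{Mar}.

A small $\BB$-category is a complete Segal object in $\BB$, and a large one is a complete Segal object in $\BBB$. Our $\BB$-categories may be large unless we say otherwise, and we apply the results of~\cite{Mar} in whichever universe is appropriate. A $\BB$-category $\I{D}$ is equivalently a sheaf of $\infty$-categories $A\mapsto\I{D}(A)$ on $\BB$~\cite[Proposition~3.5.1]{Mar}. An \emph{object in context $A$} is an object of $\I{D}(A)$, and it is \emph{global} if $A=1$. The phrase ``every object'' refers to all contexts $A\in\BB$. These suffice in every universe, since they generate $\BBB$ under colimits.

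We write $\iFun(-,-)$ for the internal hom and $\Fun_\BB(-,-)$ for its $\infty$-category of global sections. Adjunctions are taken in the resulting homotopy $2$-category. Mapping $\infty$-groupoids in an $\infty$-category are denoted by $\Map$. We use the following facts without comment.
\begin{itemize}
\item A functor is fully faithful if and only if it is so over every $A$, and $\iFun(\I{K},-)$ preserves fully faithful functors~\cite[\S~3.8]{Mar}.
\item A functor factors through a full subcategory if it sends every object into it~\cite[Proposition~3.9.4]{Mar}.
\item A morphism of functors is invertible if it is invertible at every object~\cite[Corollary~4.7.17]{Mar}.
\end{itemize}

\subsection{Right fibrations and slices}
\label{sec:fibrations}
The \emph{final} maps of simplicial objects in $\BB$ form the saturated class generated by the inclusions $\{1\}\times K\to\Delta^1\times K$, where $K$ is any simplicial object. The maps right orthogonal to them are the \emph{right fibrations}. The two classes restrict to a factorisation system on $\BB$-categories~\cite[\S\S~4.1 and~4.3]{Mar}. Final maps remain final after taking the product with an object of $\BB$, and after passing from $\BB$ to $\BBB$, because both operations preserve small colimits and generating maps.

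For $x\in\I{D}(A)$, the slice $\I{D}_{/x}=\I{D}^{\Delta^1}\times_{\I{D}}A$ is a right fibration over $A\times\I{D}$, and $\id_x\colon A\to\I{D}_{/x}$ is final~\cite[Propositions~4.2.7 and~4.3.9]{Mar}.

\subsection{Straightening and Yoneda's lemma}
\label{sec:Yoneda}
The universe $\Univ_\BB$ is the sheaf $A\mapsto\BB_{/A}$. It is a full subcategory of $\Univ_{\BBB}$, so that there is a fully faithful functor
\[
i\colon\PSh(\I{D})=\iFun(\I{D}^\op,\Univ_\BB)\into\iFun(\I{D}^\op,\Univ_{\BBB})=\LPSh(\I{D}).
\]
By a \emph{presheaf} on $\I{D}$ we mean an object of $\LPSh(\I{D})$.

\begin{theorem}[{Straightening, \cite[Theorem~4.5.1 and Corollary~4.5.9]{Mar}}]
\label{thm:straightening}
There is an equivalence $\LPSh(\I{D})(A)\simeq\RFib(A\times\I{D})$ with the $\infty$-category of large right fibrations over $A\times\I{D}$. It is natural in $A$ and $\I{D}$, where the right-hand side is functorial by pullback. If $\I{D}$ is small, then $\PSh(\I{D})(A)$ corresponds to the right fibrations with small domain.
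\end{theorem}

We denote a presheaf and its right fibration by the same letter.

There is a bifunctor $\map_{\I{D}}\colon\I{D}^\op\times\I{D}\to\Univ_{\BBB}$, and every functor $g\colon\I{D}\to\I{E}$ induces a morphism $\map_{\I{D}}(-,-)\to\map_{\I{E}}(g(-),g(-))$. On sections over $A$ these recover $\Map_{\I{D}(A)}$ and the action of $g(A)$ on it. The transpose $y_{\I{D}}\colon\I{D}\to\LPSh(\I{D})$ sends $x$ to $\I{D}_{/x}$, and the other transpose is $y_{\I{D}^\op}$~\cite[\S\S~4.2, 4.6 and~4.7]{Mar}. If $\I{C}$ is small, then $y_{\I{C}}\simeq ih$. Although $\LPSh(\I{D})$ is very large, its mapping bifunctor takes values in $\Univ_{\BBB}$~\cite[\S~4.7]{Mar}, so these notions apply to it as well.

\begin{theorem}[{Yoneda's lemma, \cite[Theorem~4.7.8 and Corollary~4.7.16]{Mar}}]
There is an equivalence $\map_{\LPSh(\I{D})}(y_{\I{D}}(-),X)\simeq X$, natural in $X\in\LPSh(\I{D})$, and $y_{\I{D}}$ is fully faithful.
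\end{theorem}

The \emph{nerve} of $g\colon\I{D}\to\I{E}$ is the functor
\[
N_g=g^\ast y_{\I{E}}\colon\I{E}\to\LPSh(\I{D}),\qquad e\mapsto\map_{\I{E}}(g(-),e).
\]
Postcomposition with $y_{\I{E}^\op}$ shows that taking nerves is a fully faithful functor
\begin{equation}
\label{eq:nerve}
N\colon\iFun(\I{D},\I{E})^\op\simeq\iFun(\I{D}^\op,\I{E}^\op)\into\iFun(\I{D}^\op\times\I{E},\Univ_{\BBB})\simeq\iFun(\I{E},\LPSh(\I{D})),
\end{equation}
natural in $\I{D}$. A functor $M\colon\I{E}\to\LPSh(\I{D})$ is a nerve if and only if $M(-)(x)$ is corepresentable for every object $x$ of $\I{D}$.

\subsection{Context reduction}
Base change $\pi_A^\ast=A\times-$ from $\BB$-categories to $\BB_{/A}$-categories is compatible with all of the above constructions~\cite[Remark~3.7.2, Lemmas~4.2.3, 4.7.13 and~4.7.14]{Mar}. An object of $\I{D}$ in context $A$ is a global object of $\pi_A^\ast\I{D}$. In particular, an object of $\iFun(\I{D},\I{E})$ in context $A$ is a functor $\pi_A^\ast\I{D}\to\pi_A^\ast\I{E}$. Since $\BB$ is arbitrary, we may replace it by $\BB_{/A}$ in order to make a given object global. We indicate this by the words ``after base change''.

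\section{Colimits}
In \S~\ref{sec:restriction} we introduce the restriction map on which the proof is based. We use it to characterise colimit cocones in \S~\ref{sec:criterion} and to construct colimits of presheaves in \S~\ref{sec:colimitsPSh}.

\subsection{Restriction of sections}
\label{sec:restriction}

\begin{definition}
Let $X$ be a presheaf on $\I{D}$ in context $A$. For a $\BB$-category $\I{K}$ over $\I{D}$, put
\[
\Gamma(\I{K},X)=\Map_{/A\times\I{D}}(A\times\I{K},X).
\]
We say that $X$ \emph{inverts} a functor $\beta\colon\I{K}\to\I{K}'$ over $\I{D}$ if $\beta^\ast\colon\Gamma(\I{K}',X)\to\Gamma(\I{K},X)$ is an equivalence.
\end{definition}

\begin{remark}
\label{rem:sections}
Let $u\colon\I{C}\to\I{D}$ be a functor and let $X$ be a presheaf on $\I{D}$.
\begin{enumerate}
\item For $\I{K}$ over $\I{C}$, the universal property of pullbacks gives a natural equivalence $\Gamma(\I{K},u^\ast X)\simeq\Gamma(\I{K},X)$.
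\item By \S~\ref{sec:fibrations}, $X$ inverts every final functor. If $c$ is a global object of $\I{C}$, it therefore inverts $1\to\I{C}_{/c}$ and $1\to\I{D}_{/u(c)}$, and hence also $\I{C}_{/c}\to\I{D}_{/u(c)}$.
\end{enumerate}
\end{remark}

Now let $W\to\I{C}$ and $V\to\I{D}$ be right fibrations. A functor $\beta\colon W\to V$ over $u\colon\I{C}\to\I{D}$ is the same as a map of presheaves $b\colon W\to u^\ast V$. It determines a morphism
\[
\rho_\beta\colon\map_{\LPSh(\I{D})}(V,-)\xrightarrow{u^\ast}\map_{\LPSh(\I{C})}(u^\ast V,u^\ast(-))\xrightarrow{b^\ast}\map_{\LPSh(\I{C})}(W,u^\ast(-))
\]
of functors on $\LPSh(\I{D})$.

\begin{lemma}
\label{lem:restriction}
At a presheaf $X$ in context $A$, the map $\rho_\beta$ is given on sections over $A$ by $\beta^\ast\colon\Gamma(V,X)\to\Gamma(W,X)$. Hence it is invertible at $X$ if and only if $s^\ast X$ inverts $\beta$ for every $s\colon B\to A$.
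\end{lemma}
\begin{proof}
By Theorem~\ref{thm:straightening}, the functor $u^\ast$ is pullback of right fibrations. Under the equivalence $\Gamma(u^\ast V,u^\ast X)\simeq\Gamma(u^\ast V,X)$, the first map is therefore restriction along the projection $u^\ast V\to V$. The composite of $b$ with this projection is $\beta$. For the second claim, note that the sections over $B$ of the component at $X$ are those of the component at $s^\ast X$.
\end{proof}

\subsection{A characterisation of colimit cocones}
\label{sec:criterion}
A \emph{cocone} under a diagram $d\colon\I{I}\to\I{D}$ is a map $\alpha\colon d\to\diag x$ in $\Fun_\BB(\I{I},\I{D})$, where $x$ is a global object. Since $\Fun_\BB(\I{I},-)$ commutes with pullbacks and with $(-)^{\Delta^1}$, we have
\begin{equation}
\label{eq:cocones}
\Fun_\BB(\I{I},\I{D}_{/x})\simeq\Fun_\BB(\I{I},\I{D})_{/\diag x}.
\end{equation}
We may thus regard $\alpha$ as a lift $\I{I}\to\I{D}_{/x}$ of $d$. Its image $g\alpha$ under $g\colon\I{D}\to\I{E}$ is then the composite $\I{I}\to\I{D}_{/x}\to\I{E}_{/g(x)}$.

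\begin{definition}
\label{def:colimit}
The cocone $\alpha$ is a \emph{colimit cocone} if for every $A\in\BB$ and every $z\in\I{D}(A)$ the map
\begin{equation}
\label{eq:comparison}
\Map_{\I{D}(A)}(\pi_A^\ast x,z)\to\Map_{\iFun(\I{I},\I{D})(A)}(\pi_A^\ast d,\diag z),\qquad t\mapsto\diag(t)\circ\pi_A^\ast\alpha
\end{equation}
is an equivalence. We call $\I{D}$ \emph{cocomplete} if, for every $A$, every diagram in $\pi_A^\ast\I{D}$ indexed by a small $\BB_{/A}$-category has a colimit cocone. A functor $g$ on $\I{D}$ is \emph{cocontinuous} if each $\pi_A^\ast g$ preserves these colimit cocones. The cocontinuous functors in all contexts span the full subcategory $\iFun^\cc(\I{D},\I{E})$ of $\iFun(\I{D},\I{E})$.
\end{definition}

\begin{remark}
These are the notions of~\cite[Definitions~4.1.5, 5.2.1 and~5.3.3]{MW}. There a colimit is an initial object in the $\BB$-category of cocones. An object is initial precisely if the mapping groupoids out of it are contractible in every context~\cite[Proposition~4.3.20]{Mar}, and for $\alpha$ these are the fibres of~\eqref{eq:comparison}. Note that colimit cocones are unique up to equivalence and stable under base change.
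\end{remark}

In the next lemma and in Corollary~\ref{cor:continuous}, the target $\I{E}$ may also be of the form $\LPSh(\I{C})$.

\begin{lemma}
\label{lem:criterion}
Let $\alpha\colon\I{I}\to\I{D}_{/x}$ be a cocone and let $g\colon\I{D}\to\I{E}$ be a functor. Then $g\alpha$ is a colimit cocone if and only if $N_g(e)$ inverts $\alpha$ for every object $e$ of $\I{E}$.
\end{lemma}
\begin{proof}
By Remark~\ref{rem:sections}, the presheaf $N_g(e)=g^\ast\I{E}_{/e}$ inverts $\alpha$ if and only if $\I{E}_{/e}$ inverts $g\alpha$. We may therefore take $g=\id$. It suffices to identify $\alpha^\ast\colon\Gamma(\I{E}_{/x},\I{E}_{/e})\to\Gamma(\I{I},\I{E}_{/e})$ with the map~\eqref{eq:comparison} for $z=e$, and after base change $e$ is global.

Evaluation at $\id_x$ identifies the source of $\alpha^\ast$ with $\Map(x,e)$, and~\eqref{eq:cocones} identifies its target with $\Map(d,\diag e)$. The arrow $\alpha\colon d\to\diag x$ lifts tautologically to a morphism $\alpha\to\diag(\id_x)$ in $\Fun_\BB(\I{I},\I{E}_{/x})$. Postcomposing with $\varphi\colon\I{E}_{/x}\to\I{E}_{/e}$ over $\I{E}$ gives, functorially in $\varphi$, a morphism $\varphi\alpha\to\diag\varphi(\id_x)$ in $\Fun_\BB(\I{I},\I{E})_{/\diag e}$ over the same arrow. This is the required homotopy $\varphi\alpha\simeq\diag(\varphi(\id_x))\circ\alpha$.
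\end{proof}

Call a presheaf $X$ on $\I{D}$ in context $A$ \emph{continuous} if, for every $s\colon B\to A$, the presheaf $s^\ast X$ inverts all colimit cocones in $\pi_B^\ast\I{D}$ indexed by small $\BB_{/B}$-categories. Applying the lemma over every object of $\BB$, we obtain:

\begin{corollary}
\label{cor:continuous}
A functor $g\colon\I{D}\to\I{E}$ with cocomplete domain is cocontinuous if and only if $N_g(e)$ is continuous for every object $e$ of $\I{E}$.\qed
\end{corollary}

\begin{corollary}
\label{cor:weighted}
Let $W\to\I{C}$ be a right fibration and let $f\colon\I{C}\to\I{E}$ be a functor. If $W\to\I{C}\to\I{E}$ has a colimit $x$, then $\map_{\LPSh(\I{C})}(W,N_f(-))$ is corepresented by $x$.
\end{corollary}
\begin{proof}
The colimit cocone is a functor $\beta\colon W\to\I{E}_{/x}$ over $f$, and every $y_{\I{E}}(e)$ inverts it by Lemma~\ref{lem:criterion}. Lemma~\ref{lem:restriction} thus gives
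\[
\map_{\I{E}}(x,-)\simeq\map_{\LPSh(\I{E})}(y_{\I{E}}(x),y_{\I{E}}(-))\xrightarrow[\simeq]{\rho_\beta}\map_{\LPSh(\I{C})}(W,N_f(-)).\qedhere
\]
\end{proof}

\subsection{Colimits of presheaves}
\label{sec:colimitsPSh}

\begin{proposition}
\label{prop:cocomplete}
If $\I{C}$ is small, then $\PSh(\I{C})$ is cocomplete and $i\colon\PSh(\I{C})\into\LPSh(\I{C})$ is cocontinuous.
\end{proposition}
\begin{proof}
After base change, consider a diagram $d\colon\I{I}\to\PSh(\I{C})$ with $\I{I}$ small. Under $\iFun(\I{I},\LPSh(\I{C}))\simeq\LPSh(\I{I}^\op\times\I{C})$, it becomes a right fibration $W\to\I{I}^\op\times\I{C}$ with $W$ small, and $\diag$ becomes pullback along the projection $\pr$ to $\I{C}$. Factor $W\to\I{C}$ in small $\BB$-categories as a final functor $j\colon W\to V$ followed by a right fibration. Then $V$ is an object of $\PSh(\I{C})$, and $j$ defines a cocone $W\to\pr^\ast V$. The map~\eqref{eq:comparison} for this cocone in $\LPSh(\I{C})$ is, by definition, $\rho_j$ on sections. It is invertible by Lemma~\ref{lem:restriction}, as every presheaf inverts $j$. So we have a colimit cocone in $\LPSh(\I{C})$, and therefore also in the full subcategory $\PSh(\I{C})$.
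\end{proof}

\section{Cocompletion}
We prove the main theorem in \S~\ref{sec:main} and treat general classes of diagram shapes in \S~\ref{sec:U}. Throughout, $\I{C}$ is a small $\BB$-category and $\I{P}=\PSh(\I{C})$.

\subsection{The free cocompletion}
\label{sec:main}

\begin{theorem}
\label{thm:main}
The $\BB$-category $\PSh(\I{C})$ is cocomplete. For every cocomplete large $\BB$-category $\I{E}$, the restriction functor $h^\ast\colon\iFun(\PSh(\I{C}),\I{E})\to\iFun(\I{C},\I{E})$ has a left adjoint $h_!$, which induces an equivalence
\[
h_!\colon\iFun(\I{C},\I{E})\simeq\iFun^{\cc}(\PSh(\I{C}),\I{E}).
\]
\end{theorem}

We will deduce this from a statement about presheaves on $\I{P}$. Consider the nerve of $i$,
\[
R=N_i\colon\LPSh(\I{C})\to\LPSh(\I{P}),\qquad G\mapsto\map_{\LPSh(\I{C})}(i(-),G).
\]
Yoneda's lemma for $\I{C}$ says that $h^\ast R\simeq\id$. Since $i$ is fully faithful, we have $y_{\I{P}}\simeq Ri$, and therefore $h^\ast y_{\I{P}}\simeq i$. Using Yoneda's lemma for $\I{P}$, we define $\theta\colon\id\to Rh^\ast$ by
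\begin{equation}
\label{eq:theta}
\theta_X\colon X\simeq\map_{\LPSh(\I{P})}(y_{\I{P}}(-),X)\xrightarrow{h^\ast}\map_{\LPSh(\I{C})}(h^\ast y_{\I{P}}(-),h^\ast X)\simeq Rh^\ast X.
\end{equation}

\begin{proposition}
\label{prop:theta}
The functor $R$ and the morphism $\theta$ have the following properties.
\begin{enumerate}
\item Every value of $R$ is continuous.
\item The morphism $h^\ast\theta$ is invertible.
\item If $X$ is continuous, then $\theta_X$ is invertible.
\end{enumerate}
\end{proposition}
\begin{proof}
Part~(1) follows from Proposition~\ref{prop:cocomplete} and Corollary~\ref{cor:continuous}.

Let $F$ be an object of $\I{P}$, global after base change. Put $\I{C}_{/F}=\I{C}\times_{\I{P}}\I{P}_{/F}$. This is the right fibration $h^\ast y_{\I{P}}(F)\simeq i(F)$, so it is small. The projection
\[
\tau_F\colon\I{C}_{/F}\to\I{P}_{/F}
\]
is a cocone with vertex $F$, and the middle map of~\eqref{eq:theta} at $F$ is $\rho_{\tau_F}$. By Lemma~\ref{lem:restriction}, it suffices to show that $X$ inverts $\tau_F$ whenever $F$ is representable or $X$ is continuous.

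If $F=h(c)$, then $\tau_F$ is the functor $\I{C}_{/c}\to\I{P}_{/h(c)}$, as $h$ is fully faithful. Every presheaf inverts it by Remark~\ref{rem:sections}. This proves~(2).

Since $y_{\I{P}}$ and $h^\ast y_{\I{P}}\simeq i$ are both fully faithful, the middle map of~\eqref{eq:theta} is invertible when $X$ is representable. Thus every representable presheaf on $\I{P}$ inverts $\tau_F$, which is therefore a colimit cocone by Lemma~\ref{lem:criterion}. As $\I{C}_{/F}$ is small, every continuous presheaf inverts it. This proves~(3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Cocompleteness of $\I{P}$ was shown in Proposition~\ref{prop:cocomplete}. Let $f$ be an object of $\iFun(\I{C},\I{E})$ and $F$ an object of $\I{P}$, both global after base change. The right fibration $i(F)$ is small and $\I{E}$ is cocomplete, so
\[
(RN_f)(-)(F)=\map_{\LPSh(\I{C})}(i(F),N_f(-))
\]
is corepresentable by Corollary~\ref{cor:weighted}. Hence postcomposition with $R$ carries nerves to nerves. So does postcomposition with $h^\ast$, since $h^\ast N_g\simeq N_{gh}$. As the functors~\eqref{eq:nerve} are fully faithful, $R$ and $\theta$ restrict along them to
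\[
L\colon\iFun(\I{C},\I{E})\to\iFun(\I{P},\I{E})\qquad\text{and}\qquad\epsilon\colon Lh^\ast\to\id,
\]
where $N_{Lf}\simeq RN_f$ and $\epsilon_g$ corresponds to $\theta N_g$. The equivalence $h^\ast R\simeq\id$ restricts to an equivalence $\eta_0\colon\id\simeq h^\ast L$. By Corollary~\ref{cor:continuous}, the three parts of Proposition~\ref{prop:theta} become:
\begin{enumerate}
\item every $Lf$ is cocontinuous;
\item $h^\ast\epsilon$ is invertible;
\item $\epsilon_g$ is invertible if $g$ is cocontinuous.
\end{enumerate}
By~(1) and~(3), the functors $L$ and $h^\ast$ restrict to inverse equivalences between $\iFun(\I{C},\I{E})$ and $\iFun^\cc(\I{P},\I{E})$, and $\epsilon L$ is invertible.

That $L$ is left adjoint to $h^\ast$ on all of $\iFun(\I{P},\I{E})$ is now a standard fact about $2$-categories, cf.~\cite[\S~2.1]{RV}. By~(2), the map $\sigma=h^\ast\epsilon\circ\eta_0h^\ast$ is an automorphism of $h^\ast$. Put $\eta=\sigma^{-1}L\circ\eta_0$. The interchange law gives $h^\ast\epsilon\circ\eta h^\ast=\sigma^{-1}\sigma=\id$. This triangle identity makes the other composite $\epsilon L\circ L\eta$ idempotent. Being invertible, it is the identity too. Thus $L\dashv h^\ast$, that is, $L=h_!$.
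\end{proof}

\subsection{The free $\I{U}$-cocompletion}
\label{sec:U}
An \emph{internal class} $\I{U}$ is a full subcategory of the sheaf that sends $A$ to the $\infty$-category of small $\BB_{/A}$-categories. Allowing only diagrams indexed by objects of $\I{U}$ in \S~\ref{sec:criterion} defines $\I{U}$-cocomplete $\BB$-categories, $\I{U}$-cocontinuous functors and $\I{U}$-continuous presheaves. Corollary~\ref{cor:continuous} holds for these notions with the same proof. Let $\I{Q}=\PSh^{\I{U}}(\I{C})$ be the intersection of all full subcategories of $\I{P}$ that contain the representables and are closed under $\I{U}$-colimits.

\begin{remark}
\label{rem:baseChangeQ}
The formation of $\I{Q}$ commutes with base change, so context reduction remains available. Indeed, $\pi_A^\ast\I{Q}$ contains the representables and is closed under $\pi_A^\ast\I{U}$-colimits. Suppose that $\I{D}\subset\pi_A^\ast\I{P}$ has the same properties, and let $\I{D}'(B)$ consist of those $F\in\I{P}(B)$ whose restriction to $A\times B$ lies in $\I{D}$. This defines a full subcategory of $\I{P}$ containing the representables. Restriction along the graph of a map $B\to A$ shows that $\pi_A^\ast\I{D}'\subset\I{D}$. As colimits are stable under base change, it follows that $\I{D}'$ is closed under $\I{U}$-colimits. Hence $\I{Q}\subset\I{D}'$ and $\pi_A^\ast\I{Q}\subset\I{D}$.
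\end{remark}

\begin{theorem}
For every $\I{U}$-cocomplete large $\BB$-category $\I{E}$, restriction along $h\colon\I{C}\into\PSh^{\I{U}}(\I{C})$ has a left adjoint, which induces an equivalence
\[
h_!\colon\iFun(\I{C},\I{E})\simeq\iFun^{\I{U}\text{-}\cc}(\PSh^{\I{U}}(\I{C}),\I{E})
\]
onto the full subcategory of $\I{U}$-cocontinuous functors.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:cocomplete}, $\I{Q}$ is $\I{U}$-cocomplete and $i\colon\I{Q}\into\LPSh(\I{C})$ is $\I{U}$-cocontinuous. Repeat \S~\ref{sec:main} with $\I{Q}$ in place of $\I{P}$ and $\I{U}$-colimits in place of small colimits. Only two steps used a colimit indexed by $\I{C}_{/F}$, which need not belong to $\I{U}$. In each we show instead that the objects $F$ with the required property form a full subcategory $\I{Q}'\subset\I{Q}$ that contains the representables and is closed under $\I{U}$-colimits. To check closure we consider, after base change, a colimit cocone $\alpha\colon\I{I}\to\I{Q}_{/F}$ under a diagram $d\colon\I{I}\to\I{Q}'$ with $\I{I}\in\I{U}(1)$.

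The first step is that $\theta_X$ is invertible for a $\I{U}$-continuous presheaf $X$, which we may take to be global. Let $\I{Q}'$ consist of the objects at which $\theta_X$ is invertible. It contains the representables because $h^\ast\theta$ is invertible. Since $d^\ast\theta_X$ is invertible, so is $\Gamma(\I{I},\theta_X)$. Both $X$ and $Rh^\ast X$ invert $\alpha$, so $\Gamma(\I{Q}_{/F},\theta_X)$ is invertible as well. This is the component of $\theta_X$ at $F$ on global sections. The same holds after every base change, so $F$ lies in $\I{Q}'$.

The second step is that $M=RN_f$ is a nerve for every $f\colon\I{C}\to\I{E}$. Let $\I{Q}'$ consist of those $F$ for which $M(-)(F)$ is corepresentable. It contains the representables because $h^\ast M\simeq N_f$. Since $d$ takes values in $\I{Q}'$, we have $d^\ast M\simeq N_k$ for some $k\colon\I{I}\to\I{E}$. Regard $\alpha$ as a functor over $d$ out of the right fibration $\id\colon\I{I}\to\I{I}$. All values of $M$ invert it, so Yoneda's lemma and Lemma~\ref{lem:restriction} give
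\[
M(-)(F)\simeq\map_{\LPSh(\I{Q})}(\I{Q}_{/F},M(-))\xrightarrow[\simeq]{\rho_\alpha}\map_{\LPSh(\I{I})}(\I{I},N_k(-)).
\]
By Corollary~\ref{cor:weighted}, this functor is corepresented by the colimit of $k$. Hence $F$ lies in $\I{Q}'$.
\end{proof}

\begin{thebibliography}{GWB25}

\bibitem[AM26]{AM}
N.~Arkor and D.~McDermott, \emph{Presheaves and cocompletions in formal category theory}, arXiv:2604.22370, 2026.

\bibitem[Cis19]{Cis}
D.-C.~Cisinski, \emph{Higher categories and homotopical algebra}, Cambridge University Press, 2019.

\bibitem[GWB25]{GWB}
D.~Gratzer, J.~Weinberger and U.~Buchholtz, \emph{The Yoneda embedding in simplicial type theory}, arXiv:2501.13229, 2025.

\bibitem[Kan58]{Kan}
D.~M.~Kan, \emph{Functors involving c.s.s.\ complexes}, Trans. Amer. Math. Soc. \textbf{87} (1958), 330--346.

\bibitem[Kel82]{Kel}
G.~M.~Kelly, \emph{Basic concepts of enriched category theory}, Cambridge University Press, 1982.

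\bibitem[Koc95]{Koc}
A.~Kock, \emph{Monads for which structures are adjoint to units}, J. Pure Appl. Algebra \textbf{104} (1995), 41--59.

\bibitem[Lur09]{HTT}
J.~Lurie, \emph{Higher topos theory}, Princeton University Press, 2009.

\bibitem[Mar21]{Mar}
L.~Martini, \emph{Yoneda's lemma for internal higher categories}, arXiv:2103.17141, 2021.

\bibitem[MW21]{MW}
L.~Martini and S.~Wolf, \emph{Colimits and cocompletions in internal higher category theory}, arXiv:2111.14495, 2021.

\bibitem[MW22]{MW2}
L.~Martini and S.~Wolf, \emph{Presentability and topoi in internal higher category theory}, arXiv:2209.05103, 2022.

\bibitem[RV22]{RV}
E.~Riehl and D.~Verity, \emph{Elements of $\infty$-category theory}, Cambridge University Press, 2022.

\bibitem[Rui24]{Rui}
J.~Ruit, \emph{Formal category theory in $\infty$-equipments II: Lax functors, monoidality and fibrations}, arXiv:2408.15190, 2024.

\bibitem[Sha23]{Sha}
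J.~Shah, \emph{Parametrized higher category theory}, Algebr. Geom. Topol. \textbf{23} (2023), 509--644.

\bibitem[SW78]{SW}
R.~Street and R.~F.~C.~Walters, \emph{Yoneda structures on 2-categories}, J. Algebra \textbf{50} (1978), 350--379.

\bibitem[Web07]{Web}
M.~Weber, \emph{Yoneda structures from 2-toposes}, Appl. Categ. Structures \textbf{15} (2007), 259--323.

\end{thebibliography}
\end{document}
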